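\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Averaging by counting crossings: A short proof of the fluid limit
for the supermarket model with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Luczak and Norris
[\emph{Ann. Appl. Probab.} \textbf{23} (2013) 957--986] on the fluid limit
and the longest queue in the supermarket model with memory. The memory is
described by the indicators that its length is at least $k$. The drifts of
these indicators form a triangular linear system, and their jumps alternate
in sign. These two facts reduce the averaging to a telescoping sum and Doob's
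inequality. No coupling, exponential martingale or finite-dimensional
truncation is needed. The conclusion is also stronger: all queue lengths are
treated at once, and the weighted error is of order $N^{-1/2}$ with no
logarithmic loss.
\end{abstract}

\section{An averaging estimate for indicator variables}

Our aim is to prove the main result of Luczak and Norris
\cite[Theorem 2.3]{LN} by elementary means. That result is restated as
Theorem~\ref{MAIN} below and is deduced from the stronger
Theorem~\ref{ALL}. This section contains the one general estimate we need,
Proposition~\ref{AVE}. It will be used within the usual scheme of
localization, martingale bounds and Gronwall's lemma, for which see \cite{DN}.
For other quantitative averaging results see \cite{AG,Cas}.

\subsection{Outline of the method}

In a Markov chain with slow and fast components, one has to show that the
drift of a slow component may be replaced, inside a time integral, by its
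local average. In \cite{LN} this is done with a corrector, that is, a
solution of the Poisson equation for the frozen fast dynamics, which is
constructed and estimated by coupling. A second corrector serves to average
the quadratic variation, and an exponential martingale inequality is applied
twice. The resulting estimate is finite-dimensional, so its application to
the queueing model calls for truncation bounds, and these use two more
correctors.

We use instead three features of the queueing model. First, the difference
between the drift and its average is an explicit sum of terms $cH$, where $c$
depends only on the slow variables and $H$ is nearly proportional to the
drift of an indicator. The jumps of an indicator alternate in sign, so such a
term has a small time integral. This sum is in effect a corrector in closed
form, and to that extent the idea descends from \cite{LN}. Second, the memory
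cannot cross a level downwards more often than upwards, if it starts below
that level. This bounds all the quadratic variations before any averaging is
done. Third, on a bounded time interval the limit path stays below a fixed
fraction of the fixed point. This makes the errors summable over all
coordinates, so that a single stopping time suffices.

The general estimates \cite[Theorems 1.5 and 1.6]{LN}, which give exponential
error probabilities for a wider class of chains, are neither used nor
reproved here.

\subsection{Statement and proof of the estimate}\label{GEN}

Let $X$ be a Markov chain on a countable set $S$, with generator $Q$ and
bounded total jump rate, which starts in a subset $S'$. Fix $t_0\ge0$ and put
\[
T=t_0\wedge\inf\{t\ge0: X_t\notin S'\}.
\]
For bounded functions $\psi$ on $S$ and $c$ on $S'$, define the mean total
variations
\[
V(\psi)=\E\sum_{0<t\le T}|\psi(X_t)-\psi(X_{t-})|,\qquad
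V^-(c)=\E\sum_{0<t<T}|c(X_t)-c(X_{t-})|,
\]
and write $|c|_\infty=\sup_{S'}|c|$. The process
$M^\psi_t=\psi(X_t)-\psi(X_0)-\int_0^tQ\psi(X_s)\,ds$ is a martingale, whose
quadratic variation is the sum of the squared jumps of $\psi(X)$. If these
jumps have size at most $J$, then Doob's $L^2$ inequality gives
\begin{equation}\label{DOOB}
\E\sup_{t\le T}\Bigl|\int_0^tc(X_{s-})\,dM^\psi_s\Bigr|
\le2|c|_\infty\sqrt{JV(\psi)}.
\end{equation}

\begin{proposition}\label{AVE}
Let $I:S\to\{0,1\}$. Suppose that $|QI-\nu H|\le B$ on $S'$, for some
function $H$ and constants $\nu,B>0$. Then, for every bounded function $c$ on
$S'$,
\[
\nu\,\E\sup_{t\le T}\Bigl|\int_0^t(cH)(X_s)\,ds\Bigr|
\le V^-(c)+|c|_\infty\bigl(1+Bt_0+2\sqrt{V(I)}\bigr).
\]
\end{proposition}

\begin{proof}
For $t\le T$, the quantity $\nu\int_0^t(cH)(X_s)\,ds$ is within
$|c|_\infty Bt_0$ of
\[
\int_0^t(c\,QI)(X_s)\,ds
=\sum_{0<s\le t}c(X_{s-})\{I(X_s)-I(X_{s-})\}-\int_0^tc(X_{s-})\,dM^I_s.
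\]
The jumps of $I(X)$ are alternately $+1$ and $-1$. Group them in consecutive
pairs, leaving at most one over. This bounds the modulus of the sum by
$|c|_\infty$ plus the total variation of $c(X)$ on $[0,T)$. For the last
integral use (\ref{DOOB}).
\end{proof}

\section{The supermarket model with memory}

The model and its limiting equations are due to Mitzenmacher, Prabhakar and
Shah \cite{MPS}. The limit was justified in \cite{LN}, and we know of no
other proof of the theorem obtained there. See \cite{Wan} for further work on
the model, \cite{LSS} for balls-and-bins allocation with memory, and
\cite{LM,LN05} for the model without memory.

Let $0<\lambda<1$ and let $n$ be a positive integer. There are $N$ queues,
each with its own exponential server of rate $1$, and one of them is marked
as the \emph{memory queue}. Arrivals form a Poisson process of rate
$N\lambda$. An arriving customer draws $n$ queues uniformly with replacement.
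These, together with the memory queue, are the \emph{candidates}. The
customer joins a shortest candidate, and the mark then passes to a candidate
which is shortest once the new customer is counted. Ties are broken at
random. At time $0$ there is just one customer, who is in the memory queue.

Let $NZ^k_t$ be the number of queues of length at least $k$ at time $t$, let
$Z_t=(Z_t^k:k\ge1)$, and let $Y_t$ be the length of the memory queue. The pair
$X=(Z,Y)$ is a Markov chain with total jump rate at most $2N$.

\subsection{Statement of results}

For $0\le w\le u\le1$ put
\[
q(u,w)=1-n(u-w)w^{n-1},\qquad r(u,w)=w^n/q(u,w),
\]
with the conventions $0^0=1$ and $0/0=1$. By convexity of the $n$th power,
\begin{equation}\label{QR}
1-u^n+w^n\le q(u,w)\le1,\qquad\text{so}\qquad w^n\le r(u,w)\le1.
\end{equation}
Let $D$ consist of the summable nonincreasing sequences $x=(x_k:k\ge1)$ in
$[0,1]$. We always take $x_0=1$, and we compare sequences coordinatewise.
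Write $q_k(x)=q(x_{k-1},x_k)$ and $r_k(x)=r(x_{k-1},x_k)$, and define
\[
\mu_k=r_1\cdots r_k,\qquad f_k(x)=\lambda x_k^n\mu_k(x),\qquad
v_k(x)=f_{k-1}(x)-f_k(x)-(x_k-x_{k+1}),
\]
where $\mu_0=1$. In the notation of \cite{LN}, $q_k=1-p_{k-1}$ and
$\mu_k(x)=\mu(x,k)$. The limit equation, understood coordinatewise, is
\begin{equation}\label{ODE}
\dot z(t)=v(z(t)),\qquad z(0)=0.
\end{equation}
Since $f_k$ involves only the first $k$ coordinates, we can define a sequence
$a$ by $a_0=1$ and $a_{k+1}=f_k(a)$. Then $a_1=\lambda$ and, by (\ref{QR}),
$0<a_{k+1}\le\lambda a_k$. Thus $a\in D$ and $v(a)=0$. Put
\[
\alpha=n+\tfrac12+\sqrt{n^2+\tfrac14}\in(2n,2n+1),\qquad
\|x\|=\sum_{k\ge1}\frac{|x_k|}{\sqrt{a_k}}.
\]
The letter $C$ denotes a finite constant, not always the same, which depends
only on $\lambda$, $n$ and, where a time horizon is present, $t_0$.

\begin{theorem}\label{DECAY}
We have $C^{-1}a_k^\alpha\le a_{k+1}\le Ca_k^\alpha$ for all $k\ge0$, and
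$k^{-1}\log\log(1/a_k)\to\log\alpha$.
\end{theorem}

\begin{theorem}\label{EXIST}
Equation (\ref{ODE}) has exactly one solution in $D$. There is a constant
$L=L(\lambda,n)$ such that $z(t)\le(1-e^{-Lt})a$ for all $t\ge0$.
\end{theorem}

Apart from the factor $1-e^{-Lt}$, these preliminary facts come from
\cite{LN}. We prove them so that the argument is complete. Here is the main
result.

\begin{theorem}[Luczak and Norris]\label{MAIN}
Let $\kappa=1/(2\alpha)$ and $d=d(N)=\sup\{k:Na_k>N^\kappa\}$. Let
$\tilde a_{d+1}=N^{-1}a_d^n+\rho^da_{d+1}$, where $\rho=4/(1-\lambda)$ for
$n=1$ and $\rho=2^n/(1-e^{-1/2})$ for $n\ge2$. Suppose that
$\phi(N)\to\infty$. Then, for all $t_0\ge0$ and $R\ge1$, as $N\to\infty$,
\begin{gather}
d(N)/\log\log N\to1/\log\alpha,\label{M0}\\
\PP\biggl(\sup_{t\le t_0}\max_{k\le d}\frac{|Z^k_t-z_k(t)|}{\sqrt{a_k}}
\ge\sqrt{\frac{\phi(N)}N}\biggr)\to0,\label{M1}\\
\PP(Z^{d+1}_t\ge R\tilde a_{d+1}\text{ for some }t\le t_0)\to0,\label{M2}\\
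\PP(Z^{d+2}_t=0\text{ for all }t\le t_0)\to1.\label{M3}
\end{gather}
\end{theorem}

This is slightly more than is asserted in \cite{LN}. There $\phi$ must
satisfy $\log\phi(N)/\log\log N\to\infty$ and $\phi(N)/N^\kappa\to0$, and
(\ref{M2}) is obtained only after letting $R\to\infty$. We have also corrected
a slip. The limits in Theorem~\ref{DECAY} and (\ref{M0}) are printed in
\cite{LN} with $\alpha$ in place of $\log\alpha$, but the relation
$a_{k+1}\asymp a_k^\alpha$, from which they are derived there, gives
$\log\alpha$.

We obtain Theorem~\ref{MAIN} from the following statement, in which the
cutoff $d$ does not appear.

\begin{theorem}\label{ALL}
For each $t_0\ge0$ there are events $\Omega_N$, with $\PP(\Omega_N)\to1$, such
that $Z^k_t<a_k$ on $\Omega_N$ for all $k\ge1$ and $t\le t_0$, and
\[
\E\Bigl(1_{\Omega_N}\sup_{t\le t_0}\|Z_t-z(t)\|\Bigr)\le\frac C{\sqrt N}.
\]
\end{theorem}

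Our initial state is the one assumed in \cite[Theorem 2.3]{LN}. The proof
uses the gap between $z(0)$ and $a$, and we make no claim for paths started
at $a$ itself.

\subsection{Decay of the fixed point}

\begin{proof}[Proof of Theorem~\ref{DECAY}]
As in \cite{LN}, divide $a_{k+1}=f_k(a)$ by $a_k=f_{k-1}(a)$ to get
$a_{k+1}=a_k^{2n+1}a_{k-1}^{-n}/q_k(a)$ for $k\ge1$. Put
$\ell_k=\log(1/a_k)$ and $\beta=2n+1-\alpha\in(0,1)$. Since $\alpha\beta=n$,
this reads
\[
\ell_{k+1}-\alpha\ell_k=\beta(\ell_k-\alpha\ell_{k-1})+\log q_k(a).
\]
By (\ref{QR}), $\lambda^n\wedge(1-\lambda)\le q_k(a)\le1$. Hence
$\ell_{k+1}-\alpha\ell_k$ is bounded, which is the first assertion. As
$\ell_k\to\infty$, it follows that $\ell_{k+1}/\ell_k\to\alpha$, which gives
the second.
\end{proof}

Since $a_k\le\lambda^k$, we deduce that
\begin{equation}\label{SUM}
\sum_{k\ge1}\frac{k\,a_k^{n+1/2}}{\sqrt{a_{k+1}}}
\le C\sum_{k\ge1}k\,a_k^{\beta/2}<\infty.
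\end{equation}

\subsection{Regularity and existence of the limit dynamics}

Suppose that $x\in D$ and $x_1\le\lambda$. For $k\ge2$ the pair
$(x_{k-1},x_k)$ lies in the triangle $\{0\le w\le u\le\lambda\}$, on which
$q\ge1-\lambda$. For $k=1$ it lies in the segment $\{1\}\times[0,\lambda]$.
On this segment $q\ge(1-w)^n\ge(1-\lambda)^n$ if $n\ge2$, by the binomial
theorem, while $r\equiv1$ if $n=1$. So $r$ and $1/q$ are bounded and Lipschitz
on both sets, with the exception of $1/q$ on the segment when $n=1$.

Let $h$ be a product of distinct factors from $r_1,\dots,r_k$, possibly
divided by one $q_j$ with $j\le k$ and $(n,j)\ne(1,1)$. Since $0\le r_i\le1$,
changing one factor at a time gives
\begin{equation}\label{LIP1}
0\le h(x)\le C,\qquad|h(x)-h(x')|\le C\sum_{i\le k}|x_i-x_i'|
\qquad\text{if }x_1,x_1'\le\lambda.
\end{equation}
Set $U=\{x\in D:x\le a\}$. It follows that a function $F(x)=x_k^ph(x)$, with
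$p=n$ or $p=2n$, satisfies
\begin{equation}\label{LIP2}
0\le F(x)\le Ca_k^p,\qquad
|F(x)-F(x')|\le Ca_k^p\sum_{i\le k}\frac{|x_i-x_i'|}{a_i},\qquad x,x'\in U.
\end{equation}
Apply this to $f_k=\lambda x_k^{2n}\mu_{k-1}/q_k$ for $k\ge2$, and to
$f_1=\lambda x_1^nr_1$, absorbing powers of $a_1=\lambda$ into $C$. We obtain
$|f_k(x)-f_k(x')|\le Ca_k^{2n-1/2}\|x-x'\|$ on $U$. Since $2n-1/2\ge n+1/2$,
it follows from (\ref{SUM}) that, for $x,x'\in U$,
\begin{equation}\label{LIPV}
\|v(x)-v(x')\|\le2\|x-x'\|+2\sum_{k\ge1}\frac{|f_k(x)-f_k(x')|}{\sqrt{a_{k+1}}}
\le C\|x-x'\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{EXIST}]
Put $g(u,w)=u^n-w^nr(u,w)\ge0$, so that
\[
v_k(x)=\lambda\mu_{k-1}(x)g(x_{k-1},x_k)-(x_k-x_{k+1}).
\]
For $w>0$ we have $1/r=w^{-n}-nu/w+n$, whence
\[
\partial_ur=nr^2/w,\qquad\partial_wr=nr^2w^{-n-1}(1-uw^{n-1}),\qquad
\partial_ug=n(u^{n-1}-w^{n-1}r^2).
\]
All three are nonnegative. So $r$ is nondecreasing in each argument and $g$ is
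nondecreasing in $u$, the case $w=0$ being immediate. In particular
$\mu_k\le\mu_k(a)$ on $U$. Let $L-1$ be a Lipschitz constant for $g$ on the
triangle and on the segment above. For $x\in U$ and $k\ge1$ we have
$v_k(x)\ge-x_k$ and, using $v_k(a)=0$ in the first line,
\begin{align*}
v_k(x)&\le\lambda\mu_{k-1}(a)g(a_{k-1},x_k)-x_k+a_{k+1}\le L(a_k-x_k),\\
v_k(x)-v_{k+1}(x)&\ge\lambda\mu_k(x)\{g(x_k,x_k)-g(x_k,x_{k+1})\}-(x_k-x_{k+1})
\ge-L(x_k-x_{k+1}).
\end{align*}
These three inequalities show that $\Phi(x)=x+v(x)/L$ maps $U$ into itself.
Following a familiar device (compare \cite{Wild}), write (\ref{ODE}) as
\[
z(t)=\int_0^tLe^{-L(t-s)}\Phi(z(s))\,ds.
\]
The set $U$ is convex, contains $0$, and is bounded and complete for
$\|\cdot\|$. So, for any continuous path $z$ in $U$, the right side lies in
$(1-e^{-Lt})U\subseteq U$. By (\ref{LIPV}), Picard iteration converges to a
solution, and this solution obeys the stated bound.

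Let $\tilde z$ be any solution in $D$, and let $\sigma$ be the first time that
$\tilde z_1=\lambda$. Up to time $\sigma$, by (\ref{LIP1}),
\[
|f_k(\tilde z)-f_k(z)|\le(n+Cka_k)\sup_i|\tilde z_i-z_i|.
\]
As $ka_k$ is bounded, Gronwall's lemma in the supremum norm gives $\tilde z=z$
up to time $\sigma$. But $z_1<\lambda$ at all times, so $\sigma=\infty$.
\end{proof}

\subsection{Transition rates}

We regard $x_k$ and $I_k=1_{\{y\ge k\}}$ as functions of the state $(x,y)$ of
$X$, noting that $I_0=1$. A customer joins a queue of length at least $k$
exactly when all candidates have length at least $k$. This happens at rate
$N\lambda x_k^nI_k$, so
\begin{equation}\label{DRX}
Qx_k=\lambda x_{k-1}^nI_{k-1}-\lambda x_k^nI_k-(x_k-x_{k+1}),\qquad k\ge1.
\end{equation}

After an arrival, the memory has length at least $k$ exactly when, before the
arrival, no candidate was shorter than $k-1$ and at most one had length $k-1$.
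Allowing for repeated draws and for draws of the memory queue, the
probability of this is
\begin{equation}\label{MEM}
\begin{cases}
0,&y\le k-2,\\
(x_k+1/N)^n,&y=k-1,\\
x_k^n+N(x_{k-1}-x_k)\{(x_k+1/N)^n-x_k^n\},&y\ge k.
\end{cases}
\end{equation}
In each case this is within $C/N$ of $x_k^nI_{k-1}+(1-q_k)I_k$. The memory
queue is served at rate at most $1$. Hence, for all $k\ge1$,
\begin{equation}\label{DRI}
|QI_k-N\lambda H_k|\le C,\qquad\text{where}\quad
H_k=x_k^nI_{k-1}-q_kI_k=q_k(r_kI_{k-1}-I_k).
\end{equation}

\subsection{Total variation upper bound}

Fix $t_0$ and adopt the notation of Section~\ref{GEN}, with
\[
\theta=1-\tfrac12e^{-Lt_0},\qquad S'=\{(x,y)\in S:x\le\theta a\}.
\]
We may assume that $N\theta\lambda\ge1$, so that $X_0\in S'$. Let $m$ be the
largest $k$ with $N\theta a_k\ge1$. In a state of $S'$ no queue is longer than
$m$, so $x_k=I_k=0$ on $S'$ for $k>m$.

The next lemma works upwards level by level, in the spirit of the layered
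induction of \cite{ABKU}. A balance of crossings is used in
\cite[Section 2.6]{LN} to compute the equilibrium of the frozen memory. We
apply it, as an inequality, to the actual memory.

\begin{lemma}\label{VAR}
We have $V(I_k)\le CNa_k^n$ for $1\le k\le m$, and $V(x_k)\le C\theta^ka_k$ for
all $k\ge1$.
\end{lemma}

\begin{proof}
For $k=1$ both bounds hold because the total jump rate is at most $2N$. For
$k\ge2$ the processes $I_k(X)$ and $Z^k$ start from $0$, so by time $T$ each
has made no more downward jumps than upward jumps.

Put $\tau_k=\E\int_0^TI_k(X_t)\,dt$ and let $2\le k\le m$. On $S'$, by
(\ref{MEM}), $I_k$ jumps up at rate at most
$N\lambda(\theta a_k+1/N)^nI_{k-1}$. Moreover,
\[
1/N\le\theta a_m\le\lambda^{m-k}\theta a_k.
\]
This already gives $V(I_k)\le2N\lambda(2a_k)^nt_0$. On the other hand, $I_k$
jumps down at rate at least $N\lambda(1-a_{k-1})I_k$, since it suffices that
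the first queue drawn be shorter than $k-1$. Compare the mean numbers of jumps
in the two directions, and use $a_k^n\le r_k(a)$, to obtain
\[
\tau_k\le\frac{(\theta a_k+1/N)^n}{1-a_{k-1}}\,\tau_{k-1}
\le\frac{(1+\lambda^{m-k})^n}{1-\lambda^{k-1}}\,\theta r_k(a)\,\tau_{k-1}.
\]
The product of the last fractions over $2\le k\le m$ is bounded uniformly in
$m$. Also $\tau_1\le t_0$, and $\tau_k=0$ for $k>m$. Hence
$\tau_k\le C\theta^k\mu_k(a)$ for all $k\ge1$. Finally, on $S'$, $x_{k+1}$
jumps up by $1/N$ at rate at most $N\lambda a_k^nI_k$, so
\[
V(x_{k+1})\le2\lambda a_k^n\tau_k\le C\theta^kf_k(a)=C\theta^ka_{k+1}.
\qedhere
\]
\end{proof}

\subsection{Averaging over the memory}

For $k\ge0$ define
\[
A^k_t=\lambda\int_0^t\{x_k^n(\mu_k-I_k)\}(X_s)\,ds.
\]

\begin{lemma}\label{MEMAV}
We have $\E\sup_{t\le T}|A^k_t|\le Cka_k^{n+1/2}/\sqrt N$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The integrand vanishes on $S'$ unless $1\le k\le m$, so assume this. Then
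$1/N\le a_k$. We have the telescoping sum
\begin{equation}\label{TEL}
x_k^n(\mu_k-I_k)=\sum_{j=1}^kx_k^nr_{j+1}\cdots r_k\,(r_jI_{j-1}-I_j).
\end{equation}
It suffices to show that each term contributes at most
\begin{equation}\label{EACH}
C\bigl(a_k^n/N+a_k^{3n/2}/\sqrt N\bigr),
\end{equation}
since this is at most $Ca_k^{n+1/2}/\sqrt N$.

Suppose that $(n,j)\ne(1,1)$. The $j$th term is then $cH_j$, where
$c=x_k^nr_{j+1}\cdots r_k/q_j$. By (\ref{LIP2}) and Lemma~\ref{VAR},
\[
|c|_\infty\le Ca_k^n,\qquad
V^-(c)\le Ca_k^n\sum_{i\le k}V(x_i)/a_i\le Ca_k^n.
\]
We also have $|c|_\infty\sqrt{V(I_j)}\le Ca_k^{3n/2}\sqrt N$. For $j=k$ this
follows from $V(I_k)\le CNa_k^n$. For $j<k$ it follows from $V(I_j)\le CN$,
because $c$ then contains the further factor $r_k\le a_k^n/(1-\lambda)$. Now
(\ref{DRI}) and Proposition~\ref{AVE}, with $\nu=N\lambda$, give the bound
(\ref{EACH}).

If $n=j=1$, the term is $x_kr_2\cdots r_k(1-I_1)$, and $H_1=x_1(1-I_1)$. The
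term lies between $0$ and $Ca_kH_1$, since $x_k\le x_1$ and
$r_2\cdots r_k\le Ca_k$. From $\E M^{I_1}_T=0$ and (\ref{DRI}) we get
$\E\int_0^TH_1(X_s)\,ds\le C/N$, so (\ref{EACH}) holds in this case too.
\end{proof}

\subsection{Proof of Theorem \ref{ALL}}

By (\ref{ODE}) and (\ref{DRX}),
\[
Z_t-z(t)=W_t+\int_0^t\{v(Z_s)-v(z(s))\}\,ds,\qquad
W^k_t=Z^k_0+M^{x_k}_t+A^k_t-A^{k-1}_t.
\]
By (\ref{DOOB}), with $c=1$ and $J=1/N$, and Lemma~\ref{VAR}, we have
$\E\sup_{t\le T}|M^{x_k}_t|\le C\sqrt{\theta^ka_k/N}$. Together with
Lemma~\ref{MEMAV} and (\ref{SUM}), this gives
\[
\E\sup_{t\le T}\|W_t\|\le\frac1{N\sqrt\lambda}
+\frac C{\sqrt N}\sum_{k\ge1}
\biggl(\theta^{k/2}+\frac{k\,a_k^{n+1/2}}{\sqrt{a_{k+1}}}\biggr)
\le\frac C{\sqrt N}.
\]
Both $Z_s$ and $z(s)$ lie in $U$ for $s<T$. So, by (\ref{LIPV}) and Gronwall's
lemma,
\begin{equation}\label{GRON}
\E\sup_{t\le T}\|Z_t-z(t)\|\le C/\sqrt N.
\end{equation}

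Let $\Omega_N$ be the event that $Z_t\le\theta a$ for all $t\le t_0$. On
$\Omega_N$ we have $T=t_0$, so it remains only to show that
$\PP(\Omega_N)\to1$. Off $\Omega_N$ we have $Z_T^k>\theta a_k$ for some $k$. We
bound the probability of this event in two ways, each time by Markov's
inequality. For $k\ge2$ we have $\E Z^k_T\le V(x_k)$, so the probability is at
most $C\theta^k$ by Lemma~\ref{VAR}; for $k=1$ this bound is trivial. Also
$z_k(T)\le(2\theta-1)a_k$ by Theorem~\ref{EXIST}, so the event forces
$\|Z_T-z(T)\|>(1-\theta)\sqrt{a_k}$, and (\ref{GRON}) applies. Hence
\[
\PP(\Omega_N^c)\le C\sum_{k\ge1}\min\bigl\{\theta^k,(Na_k)^{-1/2}\bigr\},
\]
which tends to $0$ by dominated convergence.\qed

\subsection{Proof of Theorem \ref{MAIN}}

We have $d(N)\to\infty$ and $a_{d+1}\le N^{-(1-\kappa)}<a_d$. On taking
logarithms twice, (\ref{M0}) follows from Theorem~\ref{DECAY}. By
Theorem~\ref{ALL} and Markov's inequality, the probability in (\ref{M1}) is at
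most $\PP(\Omega_N^c)+C/\sqrt{\phi(N)}$, which tends to $0$. On $\Omega_N$, for
all $t\le t_0$,
\[
Z^{d+1}_t<a_{d+1}\le\tilde a_{d+1},\qquad
NZ^{d+2}_t<Na_{d+2}\le CNa_{d+1}^\alpha\le CN^{3/2-\alpha}.
\]
The first of these gives (\ref{M2}). The second gives (\ref{M3}), because
$NZ_t^{d+2}$ is an integer and $\alpha>2$.\qed

\begin{thebibliography}{99}

\bibitem{AG}
\textsc{Allmeier, S.} and \textsc{Gast, N.} (2022).
Bias and refinement of multiscale mean field models. arXiv:2211.11382.

\bibitem{ABKU}
\textsc{Azar, Y.}, \textsc{Broder, A. Z.}, \textsc{Karlin, A. R.} and
\textsc{Upfal, E.} (1999). Balanced allocations.
\emph{SIAM J. Comput.} \textbf{29} 180--200.

\bibitem{Cas}
\textsc{Castiel, E.} (2020). Fluid limits for queue-based CSMA with polynomial
rates, homogenization and reflection. arXiv:2011.06397.

\bibitem{DN}
\textsc{Darling, R. W. R.} and \textsc{Norris, J. R.} (2008).
Differential equation approximations for Markov chains.
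\emph{Probab. Surv.} \textbf{5} 37--79.

\bibitem{LSS}
\textsc{Los, D.}, \textsc{Sauerwald, T.} and \textsc{Sylvester, J.} (2023).
Balanced allocations with heterogeneous bins: The power of memory.
arXiv:2301.09810.

\bibitem{LM}
\textsc{Luczak, M. J.} and \textsc{McDiarmid, C.} (2006).
On the maximum queue length in the supermarket model.
\emph{Ann. Probab.} \textbf{34} 493--527.

\bibitem{LN05}
\textsc{Luczak, M. J.} and \textsc{Norris, J. R.} (2005).
Strong approximation for the supermarket model.
\emph{Ann. Appl. Probab.} \textbf{15} 2038--2061.

\bibitem{LN}
\textsc{Luczak, M. J.} and \textsc{Norris, J. R.} (2013).
Averaging over fast variables in the fluid limit for Markov chains:
Application to the supermarket model with memory.
\emph{Ann. Appl. Probab.} \textbf{23} 957--986. arXiv:1001.0895.

\bibitem{MPS}
\textsc{Mitzenmacher, M.}, \textsc{Prabhakar, B.} and \textsc{Shah, D.} (2002).
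Load balancing with memory. In \emph{Proc. 43rd Annual IEEE Symposium on
Foundations of Computer Science} 799--808.

\bibitem{Wan}
\textsc{Wan, D.} (2012). On the supermarket model with memory.
Ph.D. thesis, London School of Economics.

\bibitem{Wild}
\textsc{Wild, E.} (1951). On Boltzmann's equation in the kinetic theory of
gases. \emph{Proc. Cambridge Philos. Soc.} \textbf{47} 602--609.

\end{thebibliography}

\end{document}
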